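\documentclass{amsart}

\usepackage{mathrsfs}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\de}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\OS}{O_{\mathcal{S}}}
\newcommand{\ip}[2]{\left\langle #1 \,|\, #2 \right\rangle}
\newcommand{\jb}[1]{\langle #1 \rangle}
\newcommand{\WP}{\mathrm{WP}}
\newcommand{\rin}{\mathrm{in}}
\newcommand{\rout}{\mathrm{out}}
\newcommand{\dd}{\,\mathrm{d}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{property}[theorem]{Property}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{problem}{Problem}

\numberwithin{equation}{section}

\title[A band crossing without matched asymptotics]{Bloch wavepackets at a one-dimensional band crossing: a proof without matched asymptotics}
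\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A semiclassical wavepacket in a one-dimensional crystal, driven by a slowly varying field through a crossing of two Bloch bands, emits a reflected wavepacket of size $\sqrt\epsilon$. Here $\epsilon$ is the ratio of the lattice period to the length scale of the field. Watson and Weinstein proved this by matching inner and outer expansions. We give a short, self-contained proof of their theorem. The first adiabatic corrector has a simple pole at the crossing quasi-momentum. Replacing the pole by a Fresnel function yields an approximate solution which is valid up to and including the crossing time. One Fresnel function is needed before the crossing and another after it, and their difference is the reflected wave. At any fixed time other than the crossing time, the remainder improves from $o(\sqrt\epsilon)$ to $O(\epsilon\ln(1/\epsilon))$.
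\end{abstract}

\maketitle

\section{Introduction}

\noindent This paper concerns the Schr\"odinger equation
\begin{equation} \label{eq:schro}
	i\epsilon\de_t\psi^\epsilon = H^\epsilon\psi^\epsilon, \qquad
	H^\epsilon := -\frac{\epsilon^2}{2}\de_x^2 + V\left(\frac{x}{\epsilon}\right) + W(x), \qquad x\in\R,
\end{equation}
in the limit $\epsilon\downarrow0$. Both potentials are real and smooth. The crystal potential $V$ has period $1$, and each derivative $W', W'',\dots$ of the external potential is bounded.

A wavepacket prepared in a Bloch band $E_n$ of $-\frac12\de_z^2+V(z)$ follows the classical flow of $E_n(p)+W(q)$ for as long as that band stays apart from the others \cite{CS,WLW}. Watson and Weinstein \cite[Theorem 3.20]{WW} determined what happens when, at a time $t^*$, the flow carries the quasi-momentum through a point $p^*$ where $E_n$ meets $E_{n+1}$. The wavepacket continues along the smooth continuation of its band, and a second wavepacket, of size $\sqrt\epsilon$, leaves along the other band.

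Their proof uses an outer expansion which becomes singular as $t\to t^*$. It estimates the blow-up of the residual term by term, builds a separate two-band expansion on the time-scale $s=(t-t^*)/\sqrt\epsilon$, and matches the expansions in two overlap regions. This suggests the following question.

\begin{problem}
Can the single-band ansatz be corrected so that it never becomes singular, leaving nothing to match?
\end{problem}

\noindent It can. In outline, we prove the following.
\begin{enumerate}
\item \textbf{An ansatz valid up to the crossing; Proposition \ref{prop:ansatz}:} One explicit three-term formula solves \eqref{eq:schro} with error $O(\epsilon\ln(1/\epsilon))$ on either of the closed intervals $[0,t^*]$ and $[t^*,T]$.
\item \textbf{The theorem of Watson and Weinstein; Theorem \ref{th:main}:} Joining these solutions at the single instant $t^*$ gives the asymptotics of \cite{WW} before, during and after the crossing, under the same hypotheses and with explicit rates.
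\end{enumerate}

The idea is as follows. In the variable $k=(p-p^*)/\sqrt\epsilon$, the only singular factor in the first adiabatic corrector is $1/k$, which arises as the solution of $kg=1$. That equation neglects the drift of the quasi-momentum. If the drift is kept, it becomes
\[
	kg(k) - i\lambda g'(k) = 1
\]
with a real constant $\lambda\neq0$, and all its solutions are smooth. One of them behaves like $1/k$ as $k\to-\infty$, and another does so as $k\to+\infty$. We use the first for $t\le t^*$ and the second for $t\ge t^*$. They differ by a multiple of $e^{-ik^2/(2\lambda)}$, and this Fourier multiplier turns the incident envelope into the reflected one.

The matching method of \cite{WW} comes from Hagedorn's work on molecular level crossings \cite{Ha89,Ha94}. The closest later work is that of Fermanian Kammerer, Lasser and Robert \cite{FLR1}, on general finite systems of pseudodifferential equations with a codimension one crossing. They use superadiabatic projectors, with estimates that track the closing gap, outside an $\epsilon$-dependent time window. Inside the window they analyze a Duhamel integral. The resulting remainder is $O(\epsilon^{5/9})$ for $|t-t^*|\ge\epsilon^{2/9}$; see \cite[Theorem 4.2]{FLR2}. In \cite{FLR3} they carry the two-region analysis to all orders. We do not aim at that generality. For \eqref{eq:schro}, our argument replaces the two regions by one residual computation. It has no window to optimize, and it uses neither superadiabatic projectors nor a propagation theorem for isolated bands.

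Several ingredients are borrowed. The operators $J_f$ of Section \ref{sec:scalar} are an elementary form of the intertwining operators of adiabatic Bloch theory \cite{Bu,PST,BGD}. Regularizing the reduced resolvent is the basis of the gapless adiabatic theorems of Avron and Elgart \cite{AE} and Teufel \cite{Te}, where it serves to bound transitions. Error functions are classical in uniform asymptotics and in the description of non-adiabatic transitions \cite{Bl,Be}. Solutions normalized on opposite sides of a crossing are compared in the stationary theory of transfer matrices, where remainders of order $\epsilon\ln(1/\epsilon)$ also occur \cite{HLT}. The expansion of the phase in Lemma \ref{lem:identify} is the one made in \cite[Section 5.1]{WW}. Our contribution is the ansatz \eqref{eq:ansatz}, whose regularization is accurate enough to compute the transition.

\subsection{Notation}
\begin{itemize}
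\item We take $0<\epsilon\le1/2$ and write
\[
	h:=\sqrt\epsilon,\qquad P:=-i\epsilon\de_x,\qquad D:=-i\de_y,\qquad \jb{k}:=(1+k^2)^{1/2}.
\]
\item $\|\cdot\|$ is the norm of $L^2(\R)$, and $\Sch$ is the Schwartz space. The inner product $\ip{\cdot}{\cdot}$ is that of $L^2_{per}:=L^2(\R/\mathbb{Z})$, antilinear in its first argument.
\item Constants never depend on $t$ or $\epsilon$. For functions on $\R$, $O(m)$ means that the $L^2$ norm is at most $Cm$.
\item A family of functions of $y$ is $\OS(m)$ if each of its Schwartz seminorms is $O(m)$. A family of linear operators is $\OS(m)$ if it maps $\OS(1)$ families to $\OS(m)$ families. We often use the following consequence of Leibniz's rule and the Fourier transform: if $\mu$ and each of its derivatives is bounded by $m$ times a fixed polynomial, then the multipliers $\mu(y)$ and $\mu(D)$ are $\OS(m)$.
\end{itemize}

\section{Background on Bloch bands and wavepackets} \label{sec:background}

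This section contains the standard facts which we use without proof. The first is that $H^\epsilon$ is essentially self-adjoint on $\Sch$, because $W$ grows at most linearly \cite[Section X.5]{RS}.

\subsection{Bloch bands}
For $p\in\R$, the operator
\[
	H(p):=\tfrac12(p-i\de_z)^2+V(z)
\]
on $L^2_{per}$ is self-adjoint with compact resolvent. Its eigenvalues $E_1(p)\le E_2(p)\le\cdots$ are continuous in $p$ \cite[Section XIII.16]{RS}. If a finite group of eigenvalues is separated from the others, then its spectral projection, and the resolvent on the complementary subspace, depend smoothly on $p$ \cite[Chapter VII]{Ka}. Elliptic regularity turns smoothness in $p$ with values in $L^2_{per}$ into joint smoothness in $(z,p)$. This applies to eigenfunctions, and more generally to solutions of $(H(p)-E(p))\rho=f$ with $E$ and $f$ smooth.

\subsection{Wavepackets}
Let $E(p)$, $\chi(z;p)$ be a smooth normalized eigenpair of $H(p)$, with Berry connection $\mathcal{A}:=i\ip{\chi}{\de_p\chi}$, which is real. Let $q(t)$, $p(t)$, $S(t)$ solve
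\begin{equation} \label{eq:classical}
	\dot q=E'(p),\qquad \dot p=-W'(q),\qquad \dot S=p\dot q-E(p)-W(q).
\end{equation}
An envelope $a(y)$, which may depend on $t$ and $\epsilon$, defines the scalar wavepacket
\[
	[a](x,t):=\epsilon^{-1/4}\,e^{i\{S(t)+p(t)(x-q(t))\}/\epsilon}\;a\left(\frac{x-q(t)}{h}\right),\qquad \|[a]\|=\|a\|.
\]
The envelope equations of \cite{CS,WLW,WW} are
\begin{equation} \label{eq:envelopes}
	(i\de_t-\mathscr{H})a^0=0,\qquad (i\de_t-\mathscr{H})a^1=\mathscr{I}a^0,
\end{equation}
where, with all coefficients evaluated at $q(t)$ and $p(t)$,
\begin{align*}
	\mathscr{H}&:=\tfrac12E''D^2+\tfrac12W''y^2+W'\mathcal{A},\\
	\mathscr{I}&:=\tfrac16E'''D^3+\tfrac16W'''y^3+W'\mathcal{A}'D+W''\mathcal{A}\,y.
\end{align*}
The propagator of a real quadratic Hamiltonian with smooth coefficients acts on $\Sch$, smoothly in time \cite[Chapter 3]{CR}. Hence Schwartz data at any one time determine a unique solution of \eqref{eq:envelopes}, which is smooth in $t$ with values in $\Sch$. The Bloch wavepackets of orders $0$ and $1$ are
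\begin{equation} \label{eq:WP}
\begin{split}
	\WP^{0}&:=\chi(x/\epsilon;p(t))\,[a^0],\\
	\WP^{1}&:=\chi(x/\epsilon;p(t))\,[a^0+ha^1]+h\,\de_p\chi(x/\epsilon;p(t))\,[Da^0].
\end{split}
\end{equation}

\section{Statement of the result on dynamics at a crossing}

The hypotheses below are those of \cite[Theorem 3.20]{WW}. We state them directly in terms of the smoothly continued bands and trajectories.

\subsection{The crossing and the classical trajectories}
Fix $n$ and $p^*$, and set
\[
	(E_+,E_-):=\begin{cases}(E_n,E_{n+1})&\text{for }p<p^*,\\ (E_{n+1},E_n)&\text{for }p\ge p^*.\end{cases}
\]

\begin{property}[Linear crossing] \label{pr:crossing}
There is an open interval $U\ni p^*$ such that:
\begin{enumerate}[label=\emph{(A\arabic*)}]
\item $E_+=E_-$ at $p^*$ and nowhere else in $U$;
\item over $U$, these two bands keep a positive distance from all others;
\item $E_\pm$ are smooth on $U$ and have smooth orthonormal eigenfunctions $\chi_\pm$;
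\item $v:=E_+'(p^*)-E_-'(p^*)>0$.
\end{enumerate}
\end{property}

\begin{property}[Driven passage] \label{pr:scenario}
Let $0<t^*<T$, let $\delta>0$ be small, and put $\mathcal{T}_+:=[0,T]$ and $\mathcal{T}_-:=[t^*-\delta,T]$. For $\sigma=\pm$, the system \eqref{eq:classical} with $E=E_\sigma$ has a smooth solution $(q_\sigma,p_\sigma,S_\sigma)$ on $\mathcal{T}_\sigma$, and $E_\sigma(p_\sigma(t))$ is a simple eigenvalue for $t\neq t^*$. At $t^*$ both solutions take the same value $(q^*,p^*,S^*)$, and
\[
	F:=-W'(q^*)>0.
\]
\end{property}

The quotient $(p_\sigma(t)-p^*)/(t-t^*)$ is continuous on $\mathcal{T}_\sigma$, takes the value $F$ at $t^*$, and never vanishes. Therefore
\begin{equation} \label{eq:transversal}
	C^{-1}\le\frac{p_\sigma(t)-p^*}{t-t^*}\le C\qquad\text{on }\mathcal{T}_\sigma.
\end{equation}
In particular, the $+$ trajectory lies in band $n$ before $t^*$ and in band $n+1$ after it, while the $-$ trajectory lies in band $n$ after $t^*$. Choose an open interval $I_\sigma\supset p_\sigma(\mathcal{T}_\sigma)$ on which $E_\sigma$ is simple except at $p^*$. Continue $\chi_\sigma$ to $I_\sigma$ as a normalized eigenfunction, in any smooth gauge. A subscript $\sigma$ on an object of Section \ref{sec:background} means that it is formed from this eigenpair and this trajectory.

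\begin{definition}[Incident and excited envelopes] \label{def:envelopes}
Let $a^0_+,a^1_+$ solve \eqref{eq:envelopes} on $[0,T]$ with arbitrary Schwartz data at $t=0$. Put
\[
	a^*:=a^0_+(\cdot,t^*),\qquad \gamma:=\ip{\chi_-(\cdot;p^*)}{\de_p\chi_+(\cdot;p^*)},\qquad s:=\frac{t-t^*}{h},
\]
and
\begin{equation} \label{eq:alpha}
	\alpha(y,s):=-F\gamma\int_{-\infty}^{s}e^{-iFv\tau^2/2}\,a^*(y-v\tau)\dd\tau.
\end{equation}
Let $a^0_-,a^1_-$ solve \eqref{eq:envelopes} along the $-$ trajectory with
\[
	a^0_-(\cdot,t^*)=\alpha(\cdot,\infty),\qquad a^1_-(\cdot,t^*)=0.
\]
Finally, define the emerging wavepacket
\[
	\Phi:=\chi_-(x/\epsilon;p_-(t))\,[\alpha(\cdot,s)]_- .
\]
\end{definition}

\noindent The function $\alpha(\cdot,\infty)$ is the excited envelope of \cite[Definition 3.18]{WW}. It belongs to $\Sch$ by \eqref{eq:transfer} below.

\subsection{The main theorem}

\begin{theorem} \label{th:main}
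Assume Properties \ref{pr:crossing} and \ref{pr:scenario}, and let $\psi^\epsilon$ solve \eqref{eq:schro} with $\psi^\epsilon=\WP^1_+$ at $t=0$. Then the following hold in $L^2(\R)$.
\begin{enumerate}
\item For $0\le t<t^*$,
\[
	\psi^\epsilon=\WP^1_+ + O\left(\epsilon\ln\frac1\epsilon+\frac{\epsilon}{|t-t^*|}\right).
\]
\item For $t^*<t\le T$,
\[
	\psi^\epsilon=\WP^1_+ +\sqrt\epsilon\;\WP^0_- + O\left(\epsilon\ln\frac1\epsilon+\frac{\epsilon}{|t-t^*|}\right).
\]
\item For $|t-t^*|\le\delta$,
\[
	\psi^\epsilon=\WP^1_+ +\sqrt\epsilon\;\Phi+O\left(\epsilon\ln\frac1\epsilon+|t-t^*|^2\right).
\]
\end{enumerate}
In particular, let $1/4<\xi'<\xi<1/2$. The errors in \emph{(1)} and \emph{(2)} are $o(\sqrt\epsilon)$ uniformly for $|t-t^*|\ge\epsilon^\xi$, and the error in \emph{(3)} is $o(\sqrt\epsilon)$ uniformly for $|t-t^*|\le\epsilon^{\xi'}$.
\end{theorem}

\begin{remark}
Theorem 3.20 of \cite{WW} is the last assertion, in the range $3/8<\xi'<\xi<1/2$. The function $\alpha$ is the envelope called $a^1_{-,inner}$ in \cite[Section 5.1]{WW}. The inner solution built there freezes $a^1_+$ at $t^*$ and includes further terms of order $\epsilon$, so it agrees with \emph{(3)} up to $o(\sqrt\epsilon)$. The exponents $\xi$ and $\xi'$ play no part in our proof.
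\end{remark}

\section{Approximate solutions valid up to the crossing time} \label{sec:construction}

\subsection{Strategy for estimating the error}
Let $L:=H^\epsilon-i\epsilon\de_t$. If $\Psi$ is $C^1$ in time with values in $\Sch$, then Duhamel's formula and unitarity give
\begin{equation} \label{eq:duhamel}
	\|\psi^\epsilon(t)-\Psi(t)\|\le\|\psi^\epsilon(t_0)-\Psi(t_0)\|+\frac1\epsilon\int_{t_0}^t\|L\Psi(t')\|\dd t'.
\end{equation}
We shall construct functions with $L\Psi=O(h^3/\jb{s})$. This is enough, because
\begin{equation} \label{eq:log}
	\frac1\epsilon\int_0^T\frac{h^3}{\jb{s}}\dd t\le\epsilon\int_{-T/h}^{T/h}\frac{\mathrm{d}s}{\jb{s}}\le C\epsilon\ln\frac1\epsilon.
\end{equation}
Since $\jb{s}\le C/h$, any term of size $O(\epsilon^2)$ is an admissible part of the residual.

\subsection{Reduction to scalar operators} \label{sec:scalar}
By a \emph{symbol} we mean a smooth function $f(z;p)$, independent of $t$ and $\epsilon$, which is $1$-periodic in $z$ and compactly supported in $p$. We write $Hf$ for the symbol $H(p)f(z;p)$. For $u\in\Sch$ define
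\begin{equation} \label{eq:J}
	J_fu(x):=\frac1{2\pi}\int e^{ikx}f(x/\epsilon;\epsilon k)\,\widehat u(k)\dd k=\int\check f(x/\epsilon;r)\,u(x-\epsilon r)\dd r,
\end{equation}
where $\widehat u(k)=\int e^{-ikx}u(x)\dd x$ and $\check f(z;r)=\frac1{2\pi}\int e^{ipr}f(z;p)\dd p$. The kernel $\check f$ and its derivatives decay rapidly in $r$, uniformly in $z$. So $J_f$ preserves $\Sch$, and by Minkowski's inequality it is bounded on $L^2$ uniformly in $\epsilon$. For a scalar multiplier $m(p)$ we have $J_{mf}=J_f\,m(P)$.

\begin{lemma} \label{lem:J}
For every symbol $f$, all $u,a\in\Sch$ and $\sigma=\pm$,
\begin{align}
	H^\epsilon J_fu&=J_{Hf}u+J_f(Wu)+\epsilon J_{i\de_pf}(W'u)+O(\epsilon^2\|u\|), \label{eq:commute}\\
	J_f[a]_\sigma&=f(x/\epsilon;p_\sigma)[a]_\sigma+h\,\de_pf(x/\epsilon;p_\sigma)[Da]_\sigma+O(\epsilon\|D^2a\|). \label{eq:taylor}
\end{align}
\end{lemma}

\begin{proof}
The first formula in \eqref{eq:J} gives $(\frac12P^2+V(x/\epsilon))J_f=J_{Hf}$. To treat $WJ_f$, insert
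\[
	W(x)=W(x-\epsilon r)+\epsilon rW'(x-\epsilon r)+R,\qquad |R|\le C\epsilon^2r^2,
\]
in the second formula, and note that $r\check f$ is the kernel of the symbol $i\de_pf$. Minkowski's inequality bounds the contribution of $R$, which proves \eqref{eq:commute}. For \eqref{eq:taylor}, insert instead
\[
	[a]_\sigma(x-\epsilon r)=e^{-ip_\sigma r}[a(\cdot-hr)]_\sigma(x),\qquad a(\cdot-hr)=a-ihrDa+O(\epsilon r^2\|D^2a\|),
\]
and use $f(z;p)=\int e^{-ipr}\check f(z;r)\dd r$.
\end{proof}

We now make $\chi_\pm$ into symbols. Multiply $\chi_\pm$ by a cutoff in $C_c^\infty(I_\pm)$ which equals $1$ near $p_\pm(\mathcal{T}_\pm)$. Multiply $E_\pm$ and $\mathcal{A}_\pm$ by a second cutoff in $C_c^\infty(I_\pm)$ which equals $1$ on the support of the first. We keep the same names. Nothing in Theorem \ref{th:main} changes, and the identities $H\chi_\pm=E_\pm\chi_\pm$ and $\ip{\chi_+}{\chi_-}=0$ now hold for all $p\in\R$.

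For the rest of Section \ref{sec:construction} we fix $\sigma$. We omit it from $E$, $\chi$, $\mathcal{A}$, $a^j$ and $[\,\cdot\,]$, and we write $\tilde E$, $\tilde\chi$ for $E_{-\sigma}$, $\chi_{-\sigma}$. In terms of the scalar operator $\ell:=E(P)+W(x)-i\epsilon\de_t$, identity \eqref{eq:commute} reads
\begin{equation} \label{eq:key}
	LJ_fu=J_{(H-E)f}u+J_f\ell u+\epsilon J_{i\de_pf}(W'u)+O(\epsilon^2\|u\|).
\end{equation}

On the envelope of a wavepacket, $P$ acts as $p_\sigma+hD$ and $x$ acts as $q_\sigma+hy$. Differentiating $[b]$ in time and using \eqref{eq:classical}, we find for any envelope $b(y,t)$ that
\begin{equation} \label{eq:frame}
	\ell[b]=\epsilon\,[(K-i\de_t)b],
\end{equation}
where
\begin{align*}
	\epsilon K:={}&E(p_\sigma+hD)-E(p_\sigma)-hE'(p_\sigma)D\\
	&+W(q_\sigma+hy)-W(q_\sigma)-hW'(q_\sigma)y.
\end{align*}
By Taylor's formula, $K=\OS(1)$ and
\begin{equation} \label{eq:K}
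	K+\mathcal{A}(p_\sigma+hD)\,W'(q_\sigma+hy)=\mathscr{H}+h\mathscr{I}+\OS(\epsilon).
\end{equation}
From now on put
\[
	a:=a^0+ha^1,\qquad w:=W'(q_\sigma+hy)\,a,\qquad\text{so that } W'(x)[a]=[w].
\]
By \eqref{eq:envelopes}, $(\mathscr{H}+h\mathscr{I}-i\de_t)a=\epsilon\mathscr{I}a^1$. Also, $w$ and $\de_tw$ are $\OS(1)$. Hence \eqref{eq:frame} and \eqref{eq:K} give
\begin{equation} \label{eq:scalar}
	\ell[a]=-\epsilon\mathcal{A}(P)[w]+O(\epsilon^2),\qquad \ell[w]=O(\epsilon).
\end{equation}

\subsection{The pole and its regularization}
By \eqref{eq:key} and \eqref{eq:scalar},
\begin{equation} \label{eq:first}
	LJ_\chi[a]=\epsilon J_{i\de_p\chi-\mathcal{A}\chi}[w]+O(\epsilon^2).
\end{equation}
For an isolated band, one removes this term by inverting $H-E$ on $i\de_p\chi-\mathcal{A}\chi$. At a crossing there is a one-dimensional obstruction. Define
\begin{equation} \label{eq:constants}
	\omega(p):=\frac{\tilde E(p)-E(p)}{p-p^*},\qquad
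	c:=\frac{i\ip{\tilde\chi(\cdot;p^*)}{\de_p\chi(\cdot;p^*)}}{\omega(p^*)},\qquad
	\lambda:=\frac{F}{\omega(p^*)}.
\end{equation}
Here $\omega\in C_c^\infty(\R)$ and $\omega(p^*)=-\sigma v\neq0$.

\begin{lemma} \label{lem:pole}
There is a symbol $\rho$ such that, for $p$ near $p_\sigma(\mathcal{T}_\sigma)$,
\[
	i\de_p\chi-\mathcal{A}\chi=(H-E)\rho+c\,\omega\tilde\chi.
\]
\end{lemma}

\begin{proof}
For such $p$, the function $f:=i\de_p\chi-\mathcal{A}\chi-c\,\omega\tilde\chi$ is orthogonal to $\chi$. If $p\neq p^*$ then $E(p)$ is simple, so $(H-E)\rho=f$ has a unique solution orthogonal to $\chi$, and it is smooth. Near $p^*$ this solution is
\[
	\rho=\frac{\ip{\tilde\chi}{f}}{\tilde E-E}\,\tilde\chi+(H-E)^{-1}Qf,
\]
where $Q$ projects onto $\{\chi,\tilde\chi\}^\perp$. The second term is smooth across $p^*$ by (A2). So is the first, because its denominator has a simple zero at $p^*$ and its numerator vanishes there by the choice of $c$. A cutoff in $p$ makes $\rho$ a symbol.
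\end{proof}

Since $(H-E)\tilde\chi=(p-p^*)\,\omega\tilde\chi$, removing the remaining term $c\,\omega\tilde\chi$ in the same way would require division by $p-p^*$. The following two functions replace that division. Let $\zeta$ be the root of $i\lambda\zeta^2=1$ with $\operatorname{Re}\zeta>0$, and put
\begin{equation} \label{eq:g}
	g^{\rout}(k):=\zeta\int_0^\infty e^{-\zeta kr-r^2/2}\dd r,\qquad g^{\rin}(k):=-g^{\rout}(-k).
\end{equation}

\begin{lemma} \label{lem:g}
Both functions solve
\begin{equation} \label{eq:ode}
	kg-i\lambda g'=1,
\end{equation}
and
\begin{equation} \label{eq:jump}
	g^{\rout}(k)-g^{\rin}(k)=\zeta\sqrt{2\pi}\,e^{-ik^2/(2\lambda)}.
\end{equation}
Moreover, for each $j\ge0$,
\begin{equation} \label{eq:decay}
	g^{(j)}(\kappa+D)=\OS(\jb{\kappa}^{-1-j}),
\end{equation}
uniformly for $\kappa\le0$ if $g=g^{\rin}$, and uniformly for $\kappa\ge0$ if $g=g^{\rout}$.
\end{lemma}

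\begin{proof}
The left side of \eqref{eq:jump} is the Gaussian integral $\zeta\int_\R e^{-\zeta kr-r^2/2}\dd r$, which equals the right side. For the other claims it suffices, by symmetry, to take $g=g^{\rout}$. Then
\[
	kg-i\lambda g'=\int_0^\infty(\zeta k+r)\,e^{-\zeta kr-r^2/2}\dd r=1.
\]
For $k\ge0$ we have
\[
	|g^{(j)}(k)|\le C_j\int_0^\infty r^je^{-(\operatorname{Re}\zeta)kr-r^2/2}\dd r\le C_j'\jb{k}^{-1-j}.
\]
Together with \eqref{eq:jump}, this gives $|g^{(j)}(k)|\le C_j\jb{k}^j$ on all of $\R$. Now let $\kappa\ge0$. Using the first bound when $|\eta|\le\kappa/2$ and the second when $|\eta|>\kappa/2$, we obtain
\[
	|g^{(j)}(\kappa+\eta)|\le C_j\jb{\kappa}^{-1-j}\jb{\eta}^{2j+1},\qquad\eta\in\R.
\]
As this holds for every $j$, \eqref{eq:decay} follows.
\end{proof}

\subsection{The ansatz and its residual}
Take either $g=g^{\rin}$ and $t\le t^*$, or $g=g^{\rout}$ and $t\ge t^*$, with $t\in\mathcal{T}_\sigma$. Define
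\begin{equation} \label{eq:ansatz}
\begin{gathered}
	\Psi:=J_\chi[a]-\epsilon J_\rho[w]-hc\,J_{\tilde\chi}[b],\\
	b:=g(\kappa+D)w,\qquad \kappa:=\frac{p_\sigma(t)-p^*}{h}.
\end{gathered}
\end{equation}

\begin{proposition} \label{prop:ansatz}
In both cases $L\Psi=O(h^3/\jb{s})$, and
\begin{equation} \label{eq:shape}
	\Psi=\WP^1_\sigma+h\Gamma+O(\epsilon),\qquad \Gamma:=-c\,\tilde\chi(x/\epsilon;p_\sigma)[b]=O(1/\jb{s}).
\end{equation}
\end{proposition}

\begin{proof}
Put $b_1:=g'(\kappa+D)w$ and $\Omega:=\omega(p_\sigma+hD)$. By \eqref{eq:transversal}, $\kappa$ has the sign of $s$ and is comparable to it. So \eqref{eq:decay} gives
\[
	b=\OS(\jb{s}^{-1}),\qquad b_1=\OS(\jb{s}^{-2}),\qquad \de_tb=h^{-1}\dot p_\sigma b_1+\OS(\jb{s}^{-1}).
\]
The first of these bounds and \eqref{eq:taylor} prove \eqref{eq:shape}.

We compute the residual of the first two terms of $\Psi$. By \eqref{eq:key} and \eqref{eq:scalar}, $LJ_\rho[w]=J_{(H-E)\rho}[w]+O(\epsilon)$. By \eqref{eq:taylor}, $J_f[w]=O(\epsilon)$ whenever $f$ vanishes near $p_\sigma(\mathcal{T}_\sigma)$. Hence \eqref{eq:first} and Lemma \ref{lem:pole} yield
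\begin{equation} \label{eq:source}
	L\big(J_\chi[a]-\epsilon J_\rho[w]\big)=\epsilon c\,J_{\tilde\chi}[\Omega w]+O(\epsilon^2).
\end{equation}

For the third term, the identity $(H-E)\tilde\chi=(p-p^*)\,\omega\tilde\chi$ and \eqref{eq:ode} give
\[
	J_{(H-E)\tilde\chi}[b]=hJ_{\tilde\chi}[\Omega\,(\kappa+D)b]=hJ_{\tilde\chi}[\Omega w+i\lambda\Omega b_1],
\]
while \eqref{eq:frame} gives $\ell[b]=-ih\dot p_\sigma[b_1]+O(\epsilon/\jb{s})$. Substituting both into \eqref{eq:key}, we get
\begin{equation} \label{eq:third}
	hLJ_{\tilde\chi}[b]=\epsilon J_{\tilde\chi}[\Omega w]+i\epsilon J_{\tilde\chi}[(\lambda\Omega-\dot p_\sigma)b_1]+O(h^3/\jb{s}).
\end{equation}
Since $\lambda\omega(p^*)=F=\dot p_\sigma(t^*)$, we have
\[
	\lambda\Omega-\dot p_\sigma=\OS(h+|t-t^*|)=\OS(h\jb{s}).
\]
The middle term on the right of \eqref{eq:third} is therefore $O(h^3/\jb{s})$ as well. Subtracting $c$ times \eqref{eq:third} from \eqref{eq:source} completes the proof.
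\end{proof}

\section{Proof of Theorem \ref{th:main} on propagation through the crossing}

Proposition \ref{prop:ansatz} provides $\Psi^{\rin}_+$ on $[0,t^*]$, and $\Psi^{\rout}_+$, $\Psi^{\rout}_-$ on $[t^*,T]$. We label the terms $\Gamma$ in \eqref{eq:shape} in the same way. It remains to express them through the functions of Definition \ref{def:envelopes}. We state this step first and deduce the theorem from it.

\begin{lemma} \label{lem:identify}
For $|t-t^*|\le\delta$,
\begin{align*}
	\Gamma^{\rin}_+&=\Phi+O(h\jb{s}^2)&&\text{if }t\le t^*,\\
	\Gamma^{\rout}_+ +\WP^0_-&=\Phi+O(h\jb{s}^2)&&\text{if }t\ge t^*.
\end{align*}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:main}]
By \eqref{eq:shape},
\begin{equation} \label{eq:two}
\begin{split}
	\Psi^{\rin}_+&=\WP^1_+ +h\,\Gamma^{\rin}_+ +O(\epsilon),\\
	\Psi^{\rout}_+ +h\Psi^{\rout}_-&=\WP^1_+ +h\,(\Gamma^{\rout}_+ +\WP^0_-)+O(\epsilon).
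\end{split}
\end{equation}
At $t=0$ we have $\Gamma^{\rin}_+=O(h)$, so the first function equals $\psi^\epsilon$ up to $O(\epsilon)$. At $t=t^*$ the two functions agree up to $O(\epsilon)$, by Lemma \ref{lem:identify} with $s=0$. Both have residual $O(h^3/\jb{s})$. Applying \eqref{eq:duhamel} and \eqref{eq:log}, first from $0$ and then from $t^*$, we conclude that
\begin{align*}
	\psi^\epsilon&=\Psi^{\rin}_+ +O(\epsilon\ln(1/\epsilon))&&\text{on }[0,t^*],\\
	\psi^\epsilon&=\Psi^{\rout}_+ +h\Psi^{\rout}_- +O(\epsilon\ln(1/\epsilon))&&\text{on }[t^*,T].
\end{align*}
Parts (1) and (2) follow from \eqref{eq:two}, because $h\|\Gamma\|\le Ch/\jb{s}\le C\epsilon/|t-t^*|$. Part (3) follows from \eqref{eq:two} and Lemma \ref{lem:identify}, because $h^2\jb{s}^2=\epsilon+|t-t^*|^2$.
\end{proof}

\subsection{Identification of the excited wave}

\begin{proof}[Proof of Lemma \ref{lem:identify}]
Here $\sigma=+$, so $\lambda=-F/v$ and $c=-i\gamma/v$.

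\emph{Step 1: the envelope.} For either choice of $g$, set
\[
	B(\cdot,s):=cF\,g(Fs+D)a^*,\qquad \beta(y,s):=e^{-iFvs^2/2}B(y-vs,s).
\]
Translation by $vs$ is the operator $e^{-ivsD}$, so \eqref{eq:ode} gives
\begin{align*}
	\de_s\beta&=-ivcF\,e^{-iFvs^2/2}e^{-ivsD}\,\big(kg(k)-i\lambda g'(k)\big)\big|_{k=Fs+D}\;a^*\\
	&=-F\gamma\,e^{-iFvs^2/2}a^*(y-vs)=\de_s\alpha.
\end{align*}
By \eqref{eq:decay}, $B=\OS(1/\jb{s})$ on the half-line of $s$ which belongs to $g$. Thus, uniformly in $y$, $\beta^{\rin}\to0$ as $s\to-\infty$ and $\beta^{\rout}\to0$ as $s\to+\infty$. Hence
\begin{equation} \label{eq:beta}
	\beta^{\rin}=\alpha,\qquad \beta^{\rout}=\alpha-\alpha(\cdot,\infty).
\end{equation}
Subtracting at $s=0$ and using \eqref{eq:jump}, we find in particular that
\begin{equation} \label{eq:transfer}
	\alpha(\cdot,\infty)=e^{3\pi i/4}\,\gamma\,\sqrt{2\pi F/v}\;e^{ivD^2/(2F)}a^*\in\Sch.
\end{equation}

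\emph{Step 2: freezing the coefficients.} We have $w=-Fa^*+\OS(h\jb{s})$ and $\kappa=Fs+O(hs^2)$. Every number between $\kappa$ and $Fs$ has the sign of $s$ and is comparable to it. So \eqref{eq:decay}, with $j=0$ and $j=1$, gives
\[
	-cb=B+\OS(h).
\]

\emph{Step 3: changing the trajectory.} By the definition of $[\,\cdot\,]_\pm$, we have $[B]_+=[e^{i\theta}B(\cdot-d)]_-$, where
\[
	d:=\frac{q_+-q_-}{h},\qquad \theta(y):=\frac{\Theta}{\epsilon}+\frac{p_+-p_-}{h}\,y,\qquad \Theta:=S_+-S_--p_+(q_+-q_-).
\]
By \eqref{eq:classical}, $p_+-p_-=O(|t-t^*|^2)$ and $q_+-q_-=v(t-t^*)+O(|t-t^*|^2)$. The two trajectories have the same conserved energy, so
\[
	\dot\Theta=(p_+-p_-)\dot q_--\dot p_+(q_+-q_-)=-Fv(t-t^*)+O(|t-t^*|^2).
\]
Since $\Theta(t^*)=0$ and $|d|\le C|s|$, it follows that
\[
	|d-vs|\le Chs^2,\qquad |\theta(y)+Fvs^2/2|\le Chs^2\big(|s|+|y-d|\big).
\]
As $B=\OS(1/\jb{s})$, we obtain $[B]_+=[\beta]_-+O(h\jb{s}^2)$. Moreover, $\chi_-(z;p_+)$ and $\chi_-(z;p_-)$ differ by at most $Ch^2s^2$. With Step 2, this gives
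\[
	\Gamma_+=\chi_-(x/\epsilon;p_-)\,[\beta]_-+O(h\jb{s}^2).
\]
The lemma now follows from \eqref{eq:beta} and from $a^0_-(\cdot,t)=\alpha(\cdot,\infty)+O(h|s|)$.
\end{proof}

\begin{remark}
The exponential in \eqref{eq:transfer} is unitary, and the first equation in \eqref{eq:envelopes} conserves the $L^2$ norm. Therefore
\[
	\|a^0_-(\cdot,t)\|^2=\frac{2\pi F|\gamma|^2}{v}\,\|a^0_+(\cdot,0)\|^2,
\]
which is the Landau--Zener type formula of \cite[Appendix A]{WW}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AE} J. E. Avron and A. Elgart, \emph{Adiabatic theorem without a gap condition}, Comm. Math. Phys. \textbf{203} (1999), 445--463.

\bibitem{Be} M. V. Berry, \emph{Histories of adiabatic quantum transitions}, Proc. Roy. Soc. London Ser. A \textbf{429} (1990), 61--72.

\bibitem{Bl} N. Bleistein, \emph{Uniform asymptotic expansions of integrals with stationary point near algebraic singularity}, Comm. Pure Appl. Math. \textbf{19} (1966), 353--370.

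\bibitem{BGD} J. Br\"uning, V. V. Grushin and S. Yu. Dobrokhotov, \emph{Averaging of linear operators, adiabatic approximation, and pseudodifferential operators}, Math. Notes \textbf{92} (2012), 151--165.

\bibitem{Bu} V. S. Buslaev, \emph{Semiclassical approximation for equations with periodic coefficients}, Russian Math. Surveys \textbf{42} (1987), no. 6, 97--125.

\bibitem{CS} R. Carles and C. Sparber, \emph{Semiclassical wave packet dynamics in Schr\"odinger equations with periodic potentials}, Discrete Contin. Dyn. Syst. Ser. B \textbf{17} (2012), 759--774.

\bibitem{CR} M. Combescure and D. Robert, \emph{Coherent States and Applications in Mathematical Physics}, Springer, 2012.

\bibitem{FLR1} C. Fermanian Kammerer, C. Lasser and D. Robert, \emph{Propagation of wave packets for systems presenting codimension one crossings}, Comm. Math. Phys. \textbf{385} (2021), 1685--1739; arXiv:2001.07484.

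\bibitem{FLR2} C. Fermanian Kammerer, C. Lasser and D. Robert, \emph{Adiabatic and non-adiabatic evolution of wave packets and applications to initial value representations}, arXiv:2011.01618.

\bibitem{FLR3} C. Fermanian Kammerer, C. Lasser and D. Robert, \emph{Asymptotic initial value representation of the solutions of semi-classical systems presenting smooth codimension one crossings}, arXiv:2305.17053.

\bibitem{Ha89} G. A. Hagedorn, \emph{Adiabatic expansions near eigenvalue crossings}, Ann. Physics \textbf{196} (1989), 278--295.

\bibitem{Ha94} G. A. Hagedorn, \emph{Molecular propagation through electron energy level crossings}, Mem. Amer. Math. Soc. \textbf{111} (1994), no. 536.

\bibitem{HLT} K. Higuchi, V. Louatron and K. Taira, \emph{A microlocal Cauchy problem through a crossing point of Hamiltonian flows}, arXiv:2504.13693.

\bibitem{Ka} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

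\bibitem{PST} G. Panati, H. Spohn and S. Teufel, \emph{Effective dynamics for Bloch electrons: Peierls substitution and beyond}, Comm. Math. Phys. \textbf{242} (2003), 547--578.

\bibitem{RS} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics}, vols. II and IV, Academic Press, 1975 and 1978.

\bibitem{Te} S. Teufel, \emph{A note on the adiabatic theorem without gap condition}, Lett. Math. Phys. \textbf{58} (2001), 261--266.

\bibitem{WLW} A. B. Watson, J. Lu and M. I. Weinstein, \emph{Wavepackets in inhomogeneous periodic media: effective particle-field dynamics and Berry curvature}, J. Math. Phys. \textbf{58} (2017), 021503; arXiv:1611.03408.

\bibitem{WW} A. Watson and M. I. Weinstein, \emph{Wavepackets in inhomogeneous periodic media: propagation through a one-dimensional band crossing}, Comm. Math. Phys. \textbf{363} (2018), 655--698. Numbering refers to arXiv:1709.05575.

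\end{thebibliography}

\end{document}
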